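\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\LL}{\mathscr L}
\newcommand{\FF}{\mathscr F}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathscr O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\qc}{/\!\!/}
\DeclareMathOperator{\ze}{ze}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\VG}{VG}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Toric oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delucchi and Knauer defined toric pseudoarrangements as quotients of finitary affine oriented matroids (FAOMs). We characterize their face categories by a finite list of intrinsic axioms. We deduce a topological representation theorem: a tame arrangement of hypersurfaces in a torus is a toric pseudoarrangement exactly when its local intersection signs are those prescribed by homology. A Bieberbach theorem shows that, up to finite index, this accounts for every cocompact group action on an FAOM without boundary. We then prove that the Salvetti complex of every toric pseudoarrangement is minimal, and we present its integral cohomology ring by generators and relations. Together with an example concerning orientable arithmetic matroids, this answers five of the seven questions of Delucchi and Knauer.
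\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{Keywords:} Oriented matroids, toric arrangements, Salvetti complexes, minimality

\noindent\textbf{MSC code:} 52C40, 52C35, 52C22, 32S22

\section{Introduction}

\subsection{Aim, results and plan of the paper}
Oriented matroids have finite axioms and a topological representation theorem. They also have Salvetti complexes, which behave like complements of complex arrangements even when no such arrangement exists. Delucchi and Knauer \cite{DK} proposed a counterpart of this theory on the torus. Their \emph{toric pseudoarrangements} are quotients of infinite systems of sign vectors, the FAOMs, by lattices of translations. They left open whether these quotients share the three features above; see Questions (Q2)--(Q6) in \cite[\S 6]{DK}. We answer those five questions.

\begin{itemize}
\item In Section~\ref{sec:trans} we attach an integer \textbf{character} to every hypersurface of a toric pseudoarrangement. The characters realize all local oriented matroids, whether or not the arrangement is stretchable. We also prove a \textbf{Bieberbach theorem}: every group of automorphisms that acts cocompactly on an FAOM without boundary contains a lattice of translations of finite index (Theorem~\ref{thm:bieb}).

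\item In Section~\ref{sec:tom} we state \textbf{axioms for toric oriented matroids}. These are conditions on a finite acyclic category with no extra data. They hold exactly for the face categories of toric pseudoarrangements (Theorem~\ref{thm:axioms}), which answers (Q2). We derive a \textbf{topological representation theorem} (Theorem~\ref{thm:top}), which answers (Q3). Its criterion is a sign condition at the vertices. That the hypersurfaces and the components of their intersections are tori is a consequence. We also show that not every orientable arithmetic matroid in the sense of Pagaria \cite{Pag} comes from a toric pseudoarrangement, so the answer to (Q4) is negative (Corollary~\ref{cor:pag}).

\item In Sections~\ref{sec:sal} and~\ref{sec:coh} we decompose the \textbf{Salvetti complex} into products of tori and disks. We prove that it is \textbf{minimal}, with the Poincar\'e polynomial predicted in (Q5) (Theorem~\ref{thm:min}). We then give an Orlik--Solomon type presentation of its \textbf{integral cohomology ring} (Theorem~\ref{thm:ring}), which answers (Q6).
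\end{itemize}

Questions (Q1) and (Q7) of \cite{DK} do not concern the torus and are not treated here. Section~\ref{sec:open} lists some new problems. The Appendix states the results that we quote.

\subsection{Two guiding examples}

\subsubsection{Curves on a torus}
Two transversal closed curves on the $2$-torus, with classes $\chi$ and $\chi'$, cross at least $|\det(\chi,\chi')|$ times. Equality holds when all crossings have the same sign. This is the toric form of the rule that two pseudolines cross at most once.

\begin{itemize}
\item We show that this rule is the right one in every dimension. The passage from it to the covector axioms rests on the Bohne--Dress theorem on zonotopal tilings \cite{Bohne,RZ}.
\end{itemize}

\subsubsection{Complex toric arrangements}
If a toric pseudoarrangement is stretchable, its Salvetti complex models the complement of an arrangement in $(\mathbb C^*)^d$. In that case the following is known. The Poincar\'e polynomial was found by Looijenga \cite{Loo} and by De Concini and Procesi \cite{DCP}, and Moci \cite{Moci} expressed it by a Tutte polynomial. Minimality is due to d'Antonio and Delucchi \cite{dAD}. The integral cohomology ring was determined by Callegaro and Delucchi \cite{CD} and presented by Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria \cite{CDDMP}; see also \cite{BPP}. Denham and Suciu \cite{DS} proved that the complement is a duality space.

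\begin{itemize}
\item We prove all of these statements without stretchability. Our decomposition follows the idea of \cite{dAD} of cutting the Salvetti complex into copies of layers. We order the pieces by distance from a generic point, as Lofano and Paolini \cite{LP} do for hyperplanes. In cohomology we replace differential forms by the Heaviside functions of Varchenko and Gelfand \cite{VG}, in the spirit of \cite{GR}.
\end{itemize}

\section{Translations of finitary affine oriented matroids}\label{sec:trans}

Let $(E,\LL)$ be a simple FAOM of rank $d\ge1$ with covector poset $\FF$. We use the facts (F1)--(F6) of \S\ref{app:faom}, and we orient $\LL$ as in (F5). The \emph{codimension} of a covector $X$ is the rank of its zero set $\ze(X)$. Covectors of codimension $d$ are \emph{vertices} and those of codimension $d-1$ are \emph{edges}. For a flat $W$ put
\[
\FF^W:=\{X\in\FF \mid W\subseteq\ze(X)\}.
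\]
If $W$ has rank $d-1$, then $\FF^W$ is a path of vertices and edges, by (F5) applied to the contraction. We call it a \emph{line}. An element $e\notin W$ \emph{crosses} this line if $W\cup e$ is central. By (F2), every element crosses one of the $d$ lines determined by a given basis.

\begin{definition}
A \emph{translation} is a permutation of $E$ that preserves $\LL$ and maps every parallelism class to itself, preserving its order. A \emph{toric action} is a group $G\cong\Z^d$ of translations. Its \emph{face category} is the quotient category $\FF\qc G$. Its \emph{toric pseudoarrangement} consists of the images of the complexes $\|\FF^{\{e\}}\|$ in the torus $K:=\|\FF\|/G$.
\end{definition}

\begin{remark}
These are the free sliding actions of \cite[\S5]{DK} whose quotient is a torus. Simplicity is no restriction, because simplification changes neither the covector poset nor the Salvetti complex.
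\end{remark}

\subsection{Characters}
A translation $g$ shifts the parallelism class of $e$ by some number $k_e(g)\in\Z$ of steps. By (F5),
\begin{equation}\label{eq:shift}
X(e)=0\quad\Longrightarrow\quad (gX)(e)=\sgn k_e(g).
\end{equation}

\begin{lemma}\label{lem:free}
Every group $G$ of translations acts freely on $\LL$. For every basis $B$, the homomorphism $(k_e)_{e\in B}\colon G\to\Z^B$ is injective.
\end{lemma}
\begin{proof}
If $k_e(g)\neq0$, the class of $e$ is ordered like $\Z$. Every covector changes sign at one place of this class, and $g$ moves that place. So the action is free. If $k_e(g)=0$ for all $e\in B$, then $g$ fixes the unique covector that vanishes on $B$.
\end{proof}

For a toric action put $V:=G\otimes\R$ and $G^*:=\operatorname{Hom}(G,\Z)$.

\begin{proposition}\label{prop:char}
Let $G$ be a toric action. Every $k_e$ is a positive multiple of a primitive vector $\chi_e\in G^*$, the \emph{character} of $e$. Moreover, the following hold.
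\begin{enumerate}
\item For every covector $X$ we have $\LL[\ze(X)]=\{(\sgn\chi_e(y))_{e\in\ze(X)}\mid y\in V\}$.
\item A finite set $A\subseteq E$ is independent if and only if $(\chi_e)_{e\in A}$ is linearly independent. In this case the sets $\{g_ee\mid e\in A\}$, with $g_e\in G$, form $m(A)$ orbits, where $m(A)$ is the index of the image of $(\chi_e)_{e\in A}\colon G\to\Z^A$.
\item If $A\cup gA$ is central, then $g$ lies in $G_A:=\bigcap_{e\in A}\ker\chi_e$, which fixes $A$ pointwise.
\item Every edge has two endpoints, and $E/G$ and $\LL/G$ are finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) It suffices to treat a vertex $X$. The forms $k_e$ with $e\in\ze(X)$ define an oriented matroid, which has rank $d$ by Lemma~\ref{lem:free}. The forms are integral, so each of its covectors is attained at a point of $G$. By \eqref{eq:shift} each is therefore a covector of $\LL[\ze(X)]$. The nonzero covectors of both oriented matroids have $(d-1)$-spheres as order complexes. One sphere lies in the other, so they are equal. In particular no $k_e$ vanishes, and (1) follows.

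(2) By (1), we need only show that $A$ is central when its characters are linearly independent. Let $e\in A$. By induction some covector $X$ vanishes on $A\setminus e$. Choose $g\in G_{A\setminus e}$ with $\chi_e(g)$ large. Then $gX$ and $g^{-1}X$ vanish on $A\setminus e$ and have opposite signs at $e$. Strong elimination gives a covector that vanishes on $A$. The count holds because $\chi_e$ identifies the orbit of $e$ with $\Z$.

(3) A central set contains no two parallel elements.

(4) A line $\FF^W$ carries a free action of $G_W\cong\Z$. So it is a two-sided infinite path with finitely many orbits of vertices. Every element crosses one of $d$ fixed lines, hence $E/G$ is finite. By (2) there are finitely many orbits of bases, hence of vertices, hence of covectors.
\end{proof}

\subsection{A Bieberbach theorem}
An \emph{automorphism} of $\LL$ is a signed permutation of $E$ that preserves $\LL$. The next theorem shows that nothing is lost by considering only abelian groups and sliding actions.

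\begin{theorem}\label{thm:bieb}
Suppose that every edge of $\LL$ has two endpoints. Let $\Gamma$ be a group of automorphisms with finitely many orbits on $\LL$. Then the translations in $\Gamma$ form a subgroup of finite index, isomorphic to $\Z^d$. In particular, all the oriented matroids $\LL[\ze(X)]$ are realizable over $\mathbb Q$.
\end{theorem}
\begin{proof}
There are finitely many orbits of pairs $(W,X)$ with $X\in\FF^W$. So the stabilizer of a flat $W$ has finitely many orbits on $\FF^W$, and the hypotheses pass to contractions. In particular, every line $\FF^W$ is shifted by some $g\in\Gamma$ that fixes $W$ pointwise. The elements that cross the line form finitely many $\langle g\rangle$-orbits.

\smallskip\noindent\emph{Claim.} If $e$ crosses the line, then $g^ke$ is parallel to $e$ for some $k>0$, and hence for all positive multiples of $k$.

\smallskip
For $d=1$ any two elements are parallel. Let $d=2$. By (F4), $\|\FF\|$ is a plane. An automorphism that fixes a maximal chain is trivial, so $\Gamma$ acts properly and cocompactly. Hence some subgroup $\Gamma'$ of finite index acts freely, with a closed orientable surface of positive genus as quotient. The stabilizer $H$ of $e$ in $\Gamma'$ is infinite cyclic. The elements that are not parallel to $e$ form finitely many $H$-orbits. On the other hand $H\backslash\Gamma'/H$ is infinite, because some surjection $\Gamma'\to\Z$ kills $H$. So the parallelism class of $e$ is infinite. All its members cross the line, so two of them lie in the same $\langle g\rangle$-orbit. Thus a positive power of $g$ preserves this class.

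Let $d\ge3$, and let $I$ be a basis of $W$. Apply the case of rank two to the contractions by $I\setminus b$, for $b\in I$. We obtain $k>0$ such that none of the sets $\{e,g^ke\}\cup(I\setminus b)$ is central. If $\{e,g^ke\}$ were central, we could extend it to a basis by elements of the basis $I\cup e$. The result would be one of these sets. This proves the Claim.

Every element crosses one of $d$ fixed lines. By the Claim there are finitely many parallelism classes, all infinite. The automorphisms in $\Gamma$ that preserve each class and its order change no signs. So they are translations, and they form a subgroup $G$ of finite index. By Lemma~\ref{lem:free}, $G$ embeds in $\Z^B$ for a basis $B$. Powers of the shifts along the $d$ lines of $B$ map to nonzero multiples of the $d$ unit vectors. Hence $G\cong\Z^d$.
\end{proof}

\section{Toric oriented matroids (TOM)}\label{sec:tom}

\subsection{The axioms}
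Let $\CC$ be a finite connected acyclic category. For an object $x$ let $\CC_x$ be the category of morphisms with source $x$. We call $\CC$ \emph{locally matroidal} if every $\CC_x$ is isomorphic to the covector poset of a simple oriented matroid. This oriented matroid is determined by $\CC_x$ up to reorientation \cite[\S4.2]{BLSWZ}, and its rank is the \emph{codimension} of $x$. A \emph{vertex} is an object that receives no morphism except its identity.

The nonzero covectors of an oriented matroid form a sphere. So $\|\CC\|$ is a CW-complex with one $k$-cell for every object of codimension $k$; compare \cite[Appendix]{DP}.

A \emph{halfspace at $x$} is an element of the oriented matroid of $x$ together with a choice of sign. Along a morphism $x\to y$, every halfspace at $y$ determines one at $x$. The classes of the resulting equivalence relation are the \emph{cooriented hypersurfaces} of $\CC$. A hypersurface \emph{passes through} $x$ if it contains a halfspace at $x$.

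A halfspace $h$ at an object of codimension one is an oriented $1$-cell. For a cooriented hypersurface $a$ define a cellular cochain by
\[
c_a(h):=\mathbf 1[h\in a]-\mathbf 1[-h\in a].
\]
The boundary of a $2$-cell crosses each of its elements once in either direction, so $c_a$ is a cocycle. Let $G$ be $H_1(\|\CC\|;\Z)$ modulo torsion, let $d$ be its rank, and let $V:=G\otimes\R$. We write $\chi_a\in G^*=H^1(\|\CC\|;\Z)$ for the class of $c_a$. Determinants are taken in a basis of $G^*$.

\begin{definition}[TOM]\label{def:tom}
A locally matroidal category $\CC$ with $d\ge1$ is a \emph{toric oriented matroid} of rank $d$ if it satisfies the following.
\begin{itemize}
\item[(T1)] At every vertex $x$, the classes of the halfspaces span $V^*$ and realize the oriented matroid of $x$. Thus the morphisms out of $x$ correspond to the cones of an essential linear arrangement in $V$. \hfill(local linearity)
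\item[(T2)] Every object of codimension $d-1$ receives exactly two morphisms from vertices, and the two corresponding rays in $V$ are opposite. \hfill(straightness)
\item[(T3)] Any $d$ hypersurfaces $a_1,\dots,a_d$ with linearly independent classes pass through exactly $|\det(\chi_{a_1},\dots,\chi_{a_d})|$ common vertices. \hfill(tautness)
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:axioms}
An acyclic category is a toric oriented matroid of rank $d$ if and only if it is isomorphic to the face category of a toric action on an FAOM of rank $d$.
\end{theorem}

\begin{proof}[Proof that face categories satisfy the axioms]
Let $\CC=\FF\qc G$. The action is free, so the categories $\CC_x$ are the posets $\FF_{\ge X}$. By (F4) the fundamental group of $\|\CC\|$ is $G$. Each $\FF^{\{e\}}$ is connected, so the cooriented hypersurfaces are the orbits of signed elements. The class of the orbit $Ge$ assigns to $g$ the signed number of elements of $Ge$ that separate a tope $T$ from $gT$. This number is $\chi_e(g)$.

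Now (T1) and (T3) follow from Proposition~\ref{prop:char}(1),(2) and (F2). For (T2), let $Y$ be an edge with endpoints $X$ and $X'$. Let $g\in G$ shift the line of $Y$ from $X$ towards $X'$. Then $Y=X\circ gX=X'\circ g^{-1}X'$. By \eqref{eq:shift}, the two rays are spanned by $g$ and by its negative.
\end{proof}

\subsection{From the axioms to covectors}\label{ssec:conv}
Let $\CC$ be a TOM. By (T1) no class $\chi_a$ vanishes, so no cooriented hypersurface equals its opposite. Choose a set $\HH$ containing one from each opposite pair. Again by (T1), distinct elements at an object belong to distinct hypersurfaces.

Let $\widetilde\CC\to\CC$ be the covering with group $G$. We call its objects of codimension $d-1$ edges. On $\widetilde\CC$ the cocycle $c_a$ is the coboundary of a function $i_a$ on the objects of codimension zero, which we take to have values in $\Z+\frac12$. We extend $i_a$ to all objects. If $a$ passes through $x$, then $i_a$ takes two values $k\pm\frac12$ on the topes at $x$, and we put $i_a(x):=k$. Otherwise it takes one value on them, which we call $i_a(x)$. We have $i_a(gx)=i_a(x)+\chi_a(g)$. Define
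\[
E:=\HH\times\Z,\qquad X_x(a,k):=\sgn(i_a(x)-k),\qquad \LL:=\{X_x\mid x\in\widetilde\CC\},
\]
and put $\chi_{(a,k)}:=\chi_a$. For a morphism $x\to y$, the sign vector $X_y$ is obtained from $X_x$ by filling its zeros with the covector of the morphism. In particular, a morphism out of $x$ is determined by the sign vector of its target.

Let $x$ be a vertex and $\rho$ a ray of its arrangement. By (T2), the corresponding edge has a second endpoint, at which it corresponds to $-\rho$. From there we continue along $\rho$. Proceeding in both directions gives an infinite sequence of vertices and edges, the \emph{line through $x$ in direction $\rho$}.

\begin{lemma}\label{lem:line}
Along a line in direction $\rho$, the function $i_a$ is constant if $\chi_a(\rho)=0$. Otherwise it is monotone, in the sense given by the sign of $\chi_a(\rho)$, and it takes every integer value at exactly one vertex.
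\end{lemma}
\begin{proof}
Passing a vertex changes $i_a$ by $\sgn\chi_a(\rho)$ if $a$ passes through this vertex, and does not change it otherwise. It remains to show that $i_a$ is unbounded in both directions when $\chi_a(\rho)\ne0$.

The construction of the line is reversible and $\CC$ is finite. So some $g\in G$ shifts the line forward. Then $\chi_b(g)=0$ whenever $\chi_b(\rho)=0$, and these classes span a space of dimension $d-1$. Some hypersurface $b$ through $x$ has $\chi_b(\rho)\neq 0$, and for it $\chi_b(g)$ has the sign of $\chi_b(\rho)$. Hence $g$ spans $\rho$, and $\chi_a(g)\neq0$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $B\subseteq E$ consist of $d$ elements with linearly independent classes. Then $B\subseteq\ze(X_x)$ for exactly one vertex $x$ of $\widetilde\CC$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_d$ be the hypersurfaces that occur in $B$. Map each vertex through which they all pass to $(i_{a_1},\dots,i_{a_d})\in\Z^d$. The image is nonempty by (T3). By Lemma~\ref{lem:line} we can change one coordinate at will while keeping the others, so the map is onto. It is equivariant, and $G$ acts freely on both sets. By (T3) they have the same finite number of orbits. So the map is bijective.
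\end{proof}

Let $E_N:=\HH\times\{-N,\dots,N\}$. Call a vertex $x$ \emph{visible} if the classes of $\ze(X_x)\cap E_N$ span $V^*$. Let $\OO_N$ consist of the restrictions to $E_N$ of all $X_y$ such that $y$ receives a morphism from a visible vertex. For a sign vector $X$ on $E_N$, let $Z_X\subseteq V^*$ be the zonotope of \S\ref{app:zono} for the vectors $\chi_e$. Let $Z$ be the zonotope of the zero sign vector.

\begin{lemma}\label{lem:tiling}
The map $X\mapsto Z_X$ is an order-reversing isomorphism from $\OO_N$ onto the face poset of a polyhedral subdivision of $Z$. Hence $\OO_N$ is a finite affine oriented matroid.
\end{lemma}
\begin{proof}
Call the zonotopes of the visible vertices \emph{tiles}. By (T1), $\OO_N$ is the set of sign vectors of their faces. By Lemma~\ref{lem:basis}, each basis in $E_N$ belongs to exactly one tile. So the volumes of the tiles add up to that of $Z$.

A facet of the tile of $x$ has as outer normal a ray $\rho$ of the arrangement at $x$. Its sign vector is the restriction of that of the corresponding edge. Follow the line in direction $\rho$. The restricted sign vector does not change until the line reaches the next visible vertex. The tile of that vertex has the same facet, with the same sign vector and with outer normal $-\rho$. If there is no next visible vertex, then by Lemma~\ref{lem:line} the facet has the sign of $\chi_e(\rho)$ at every $e\in E_N$ with $\chi_e(\rho)\ne0$. It then lies in the boundary of $Z$.

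Thus the other facets are matched in pairs, and the number of tiles over a generic point of $Z$ is constant. By the volume count it is one.

Let $z\in Z$. A generic segment near $z$ shows that any two tiles containing $z$ are joined by a sequence of tiles, glued along matched facets that contain $z$. Crossing such a facet preserves the smallest face containing $z$, together with its sign vector. So $z$ lies in the relative interior of $Z_X$ for exactly one $X\in\OO_N$. This gives the first assertion. The second follows from Theorem~\ref{thm:BD}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:axioms}]
Let $x,y$ be objects of $\widetilde\CC$, and write $X=X_x$ and $Y=X_y$. Choose $N\ge 2+\max_a\max(|i_a(x)|,|i_a(y)|)$. Then $X$ and $Y$ restrict to members of $\OO_N$. Every member of $\OO_N$ extends to a member of $\LL$. If it agrees with $X$ at all elements $(a,\pm N)$, then the extension agrees with $X$ and $Y$ outside $E_N$.

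\smallskip\noindent\emph{$\LL$ is an FAOM.}
By what was just said, $\LL$ inherits (FS) and (SE) from $\OO_N$. For (P) it suffices to show that $I(X,-Y)=I(-X,Y)=\emptyset$ forces $X=Y$, because $X\oplus(-X)$ is zero.

All elements outside $E_N$ lie in $S(X,-Y)$. So the two sets are also empty in $\OO_N$, and the restriction $Q$ of $X\oplus(-Y)$ satisfies $Q\circ\OO_N\subseteq\OO_N$. If $X\ne Y$, then $Q(a,k)\ne0$ for some $(a,k)$, while $Q(a,\pm N)=0$. Some vertex of $Z$ has the sign $-Q(a,k)$ at all elements $(a,j)$. Composing $Q$ with its sign vector gives a member of $\OO_N$ that is not monotone in $j$. This is impossible.

The finiteness axioms hold because $\HH$ is finite and $X_x$ is determined by the numbers $i_a(x)$. By Lemma~\ref{lem:basis} and (T1), every element takes both signs and is the only zero of some covector. So $\LL$ is simple, and its rank is $d$. An element $g\in G$ maps $(a,k)$ to $(a,k+\chi_a(g))$. It therefore preserves every parallelism class and its order. After reorientation, $G$ is a toric action.

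\smallskip\noindent\emph{The map $x\mapsto X_x$ is injective.}
Suppose $X=Y$, and write $Z_X$ for the zonotope of its restriction. Choose vertices mapping to $x$ and to $y$. Join their tiles by a sequence of tiles glued along matched facets containing $Z_X$. At the vertices $w$ of this sequence, every $i_a$ differs from $i_a(x)$ by at most $\frac12$. By monotonicity the same holds on the line between two consecutive ones. Any vertex in between would thus be visible, so there is none. Hence consecutive vertices are the two endpoints of an edge.

Each $w$ has a unique morphism to an object $x_w$ with sign vector $X$. For consecutive $w,w'$ both morphisms factor through their common edge, so $x_w=x_{w'}$. Hence $x=y$.

Finally, if $X\le Y$, then $Z_Y$ is a face of $Z_X$. So there is a unique morphism from $x$ to an object with sign vector $Y$, and this object is $y$. Therefore $\widetilde\CC\cong\FF$ and $\CC\cong\FF\qc G$.
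\end{proof}

\subsection{Topological representation}
A \emph{tame arrangement} in the oriented torus $(S^1)^d$ is a finite set of closed, connected, cooriented hypersurfaces with the following two properties. Its strata lift to a regular cell decomposition of $\R^d$. The cells around each vertex form the cone over an essential arrangement of distinct pseudospheres.

Any $d$ hypersurfaces through a vertex have a \emph{local intersection sign} there, which we declare to be $0$ if the vertex is not isolated in their intersection. These signs form the chirotope of the pseudosphere arrangement \cite{BLSWZ,BKMS}. Let $\chi_a\in H^1((S^1)^d;\Z)$ be the class dual to the hypersurface $a$. We take determinants in a positively oriented basis.

\begin{theorem}\label{thm:top}
A tame arrangement is homeomorphic to a toric pseudoarrangement if and only if, at every vertex, the local intersection sign of any hypersurfaces $a_1,\dots,a_d$ through it is $\sgn\det(\chi_{a_1},\dots,\chi_{a_d})$.
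\end{theorem}

Every toric pseudoarrangement is tame, by \cite[\S3.1, \S5.3]{DK}. So the theorem describes all of them.

\begin{proof}
The face category $\CC$ of a tame arrangement is locally matroidal. Barycentric subdivision identifies $\|\CC\|$ with the torus, and the hypersurfaces of $\CC$ and their classes with the given ones. If $a_1,\dots,a_d$ meet only in vertices, then their local signs add up to $\det(\chi_{a_1},\dots,\chi_{a_d})$.

Suppose that $\CC$ is a TOM. By (T1) a local sign vanishes exactly when the determinant does. By (T3) there is no cancellation in the sum. This gives the sign condition.

Conversely, assume the sign condition. A chirotope determines its oriented matroid, so (T1) holds. There is no cancellation, so (T3) holds. For (T2), note that an edge has two endpoints. Orient it as part of the intersection curve of cooriented hypersurfaces $a_1,\dots,a_{d-1}$ with independent classes. At either endpoint, this curve crosses a further hypersurface $b$ in the sense given by $\sgn\det(\chi_{a_1},\dots,\chi_{a_{d-1}},\chi_b)$. So the forward direction corresponds to the same ray of $V$ at both endpoints. The edge leaves one endpoint forward and the other backward, which is (T2). Now apply Theorem~\ref{thm:axioms}.
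\end{proof}

\subsection{Multiplicities}
A toric action defines a multiplicity on the subsets of $E/G$, namely the number of orbits of central lifts \cite{DR}. Pagaria \cite{Pag} calls an arithmetic matroid \cite{DM} \emph{orientable} if the multiplicities of its bases, signed by some chirotope, satisfy the Grassmann--Pl\"ucker relations. By (T3) these relations hold for every toric pseudoarrangement. The converse fails, even if the empty set and all singletons have multiplicity one.

\begin{corollary}\label{cor:pag}
Give the uniform matroid $U_{2,3}$ the multiplicity $1$ on sets with at most one element, and $2$ on all other sets. This is an orientable arithmetic matroid that arises from no toric pseudoarrangement.
\end{corollary}
\begin{proof}
The divisibility axioms are clear. The multiplicativity axiom is trivial here, because only a spanning set has a further element in its closure. The nontrivial alternating sums in the positivity axiom are $1-1$, $2-1$, $2-1-1+1$ and $2-2$. The minors of the vectors $(2,0),(0,1),(2,1)$ give an orientation.

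A pseudoarrangement would give three primitive vectors in $\Z^2$ with pairwise determinants $\pm2$. They would be nonzero and equal modulo $2$. They would also satisfy $\pm\chi_1\pm\chi_2\pm\chi_3=0$, a contradiction.
\end{proof}

\section{Salvetti complexes}\label{sec:sal}

From now on we fix a toric action. A \emph{layer} is an orbit of flats. For a flat $W$ let $V_W:=G_W\otimes\R$, and let $\mu(W)$ be the M\"obius number of the lattice of flats contained in $W$. By (F4), $K_W:=\|\FF^W\|/G_W$ is a $K(G_W,1)$. So it is homotopy equivalent to a torus of dimension $d-\rk W$, and its cohomology is $\bigwedge G_W^*$.

\begin{definition}
The \emph{Salvetti poset} consists of the \emph{cells} $(X,T)$, where $T$ is a tope and $X\le T$. The cells below $(X,T)$ are the $(Y,Y\circ T)$ with $Y\geq X$. The \emph{Salvetti complex} $S$ is the quotient of its order complex by $G$. The map $(X,T)\mapsto X$ induces a projection $p\colon S\to K$.
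\end{definition}

The space $S$ is denoted $\|\mathscr M(\alpha)\|$ in \cite[\S6.3]{DK}. Over an open simplex $X_0<\dots<X_k$ of $\|\FF\|$, the fibers of $p$ correspond to the topes $T\ge X_0$. In particular they are finite.

\subsection{Tubes}
Let $W$ be a flat of rank $r$. Let $\widetilde N_W\subseteq\|\FF\|$ be the union of the open simplices $X_0<\dots<X_k$ with $X_0\in\FF^W$. By Proposition~\ref{prop:char}(3), distinct translates of $\widetilde N_W$ are disjoint. So $N_W:=\widetilde N_W/G_W$ is an open subset of $K$, the \emph{tube} of $W$.

Every point of $\widetilde N_W$ has the form $(1-s)x+sy$ with $0\le s<1$. Here $x\in\|\FF^W\|$, and for $s>0$ the point $y$ lies in $\|\FF\setminus\FF^W\|$. Let $\partial_W\subseteq N_W$ be the image of the level $s=\frac12$. Then $N_W$ is the open mapping cylinder of the map $\partial_W\to K_W$ given by $x$. Restricting the covectors in $y$ to $W$ gives a second map, from $\partial_W$ to the $(r-1)$-sphere $\Sigma_W:=\|\LL[W]\setminus\{0\}\|$.

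\begin{lemma}\label{lem:tube}
The map $\partial_W\to K_W\times\Sigma_W$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Over an open simplex of $\|\FF^W\|$ with largest element $X$, the fiber is the order complex of $R_X:=\{Y\ge X\mid Y\notin\FF^W\}$. By induction over the simplices of $K_W$ and the gluing lemma, it suffices to show that $\|R_X\|\to\Sigma_W$ is a homotopy equivalence.

By Proposition~\ref{prop:char}(1), $\|\FF_{>X}\|$ is the unit sphere of $V/V_{\ze(X)}$ and $\Sigma_W$ is that of $V/V_W$. The complex $\|R_X\|$ is a deformation retract of the complement of the subsphere cut out by $V_W$. So linear projection induces a homotopy equivalence $\|R_X\|\to\Sigma_W$. This map and ours send each point into the same open cone, hence they are homotopic.
\end{proof}

\subsection{A handle decomposition}

\begin{theorem}\label{thm:handles}
Up to homotopy, $S$ is built by successively attaching handles $(S^1)^{d-r}\times D^r$ along $(S^1)^{d-r}\times\partial D^r$. A layer $GW$ of rank $r$ contributes $|\mu(W)|$ handles. The fundamental group of each of them maps isomorphically onto $G_W\subseteq\pi_1(K)$.
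\end{theorem}
\begin{proof}
Fix a scalar product on $V$. There are finitely many intersections of hyperplanes $\ker\chi_e$. Choose $v\in V$ whose orthogonal projections onto these subspaces are pairwise distinct. Let $v_W$ be its projection onto $V_W$.

For a tope $t$ of $\LL[W]$ define the cone
\[
P(W,t):=\{y\in V\mid t(e)\chi_e(y)\ge0\text{ for all }e\in W\}.
\]
Call $(W,t)$ \emph{critical} if $v_W$ is the point of $P(W,t)$ nearest to $v$.

For a cell $\sigma=(X,T)$, let $q$ be the point of $P(\ze(X),T)$ nearest to $v$. The \emph{height} of $\sigma$ is $|v-q|$. The set $W:=\{e\in\ze(X)\mid\chi_e(q)=0\}$ is a flat, and $q=v_W$. The cones $P(\ze(X),T)$ and $P(W,T)$ agree near $q$, so $(W,T|_W)$ is critical. We call this pair the \emph{type} of $\sigma$. Heights are $G$-invariant and take finitely many values.

\smallskip\noindent\emph{For a critical pair $(W,t)$ there is exactly one cell $(X,T)$ of this type for every $X\in\FF^W$, and there are no others.}
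For $e\in\ze(X)\setminus W$ the form $\chi_e$ does not vanish on $V_W$. So $\chi_e(v_W)\neq0$ by the choice of $v$. The type forces $T(e)=\sgn\chi_e(v_W)$ for these $e$, and $T=t$ on $W$. Conversely, these are the signs of an interior point of $P(W,t)$ close to $v_W$, so they define a tope $T\ge X$. Since $v_W\in P(\ze(X),T)\subseteq P(W,t)$, the cell has type $(W,t)$.

\smallskip\noindent\emph{Let $(X,T)$ have type $(W,t)$. A face $(Y,Y\circ T)$ has the same type if $Y\in\FF^W$, and smaller height otherwise.}
The first case follows from the description just given. In the second case the cone of the face contains that of $(X,T)$. If the heights were equal, then so would be the nearest points. This would give $v_{W\cap\ze(Y)}=v_W$ for a proper subflat of $W$, against the choice of $v$.

\smallskip
Now add the cells in order of increasing height, one orbit of types at a time. Consider the new open simplices belonging to the orbit of $(W,t)$. By the two statements, $p$ maps their union homeomorphically onto $N_W$. The part with $s\ge\frac12$ retracts onto the previous complex. So, up to homotopy, we attach the mapping cylinder of $\partial_W\to K_W$ along $\partial_W$. By Lemma~\ref{lem:tube} this amounts to attaching $K_W\times D^r$ along $K_W\times\partial D^r$.

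It remains to count. Let $n(W)$ be the number of critical pairs $(W,t)$. Sorting the cells $(X,T)$ with fixed $X$ by type shows that $\LL[\ze(X)]$ has $\sum_{W\subseteq\ze(X)}n(W)$ topes. Zaslavsky's formula (\S\ref{app:real}) and induction on the rank give $n(W)=|\mu(W)|$.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $\Pi$ be $\pi_1(S)$ or $H_1(S;\Z)$. Then $H^k(S;\Z\Pi)$ vanishes for $k\ne d$ and is free abelian for $k=d$.
\end{corollary}
\begin{proof}
The map $\pi_1(S)\to G$ factors through $\Pi$. So the fundamental group $G_W$ of a handle injects into $\Pi$, and $\Z\Pi$ is a free $\Z G_W$-module. The relative cohomology of the handle in degree $k$ is $H^{k-r}(G_W;\Z\Pi)$. This group is zero for $k\ne d$ and free abelian for $k=d$. The claim follows from the long exact sequences of the filtration.
\end{proof}

\section{Cohomology}\label{sec:coh}

Coefficients are integers, and $H^*(S)$ is an algebra over $H^*(K)=\bigwedge G^*$. Independent sets are taken to be ordered, and $AB$ denotes concatenation. We write $N_A:=N_{\cl(A)}$, and $\chi_B$ for the exterior product of the $\chi_b$ with $b\in B$.

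\subsection{Thom classes}
Let $A$ be independent, with closure $W$. Extend $X\mapsto (X(e))_{e\in A}$ linearly over simplices. This gives a proper map $N_A\to(-1,1)^A$. Let $\tau_A\in H^{|A|}_c(N_A)$ be the pullback of the positive generator. We use the same symbol for its extension by zero to a larger open set.

As in \S\ref{ssec:conv}, number the orbit of $e$ by $\Z$, starting at $e$. Let $i_e\colon\|\FF\|\to\R$ be the piecewise linear function that records the position of a covector along this orbit. Then $i_e(gx)=i_e(x)+\chi_e(g)$ and $\widetilde N_{\{e\}}=\{|i_e|<\frac12\}$. In particular $\tau_e=\chi_e$ in $H^1(K)$.

\begin{lemma}\label{lem:thom}
\leavevmode
\begin{enumerate}
\item $H^*_c(N_A)$ is a free $\bigwedge G_A^*$-module with generator $\tau_A$.
\item If $A'$ is another basis of $W$, then $\tau_{A'}=\pm\tau_A$, with the sign of the ratio of $\chi_{A'}$ to $\chi_A$.
\item If $AB$ is independent, then $\tau_A\chi_B=\frac{m(AB)}{m(A)}\tau_{AB}$ in $H^*_c(N_A)$.
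\end{enumerate}
\end{lemma}
\begin{proof}
The map $N_A\to(-1,1)^A$ factors through the interior of the ball $\|\LL[W]\|$. On the boundary sphere $\Sigma_W$, the induced map has the same coordinate signs as the linear isomorphism $(\chi_e)_{e\in A}\colon V/V_W\to\R^A$. So the two have the same degree. This gives (2), and together with Lemma~\ref{lem:tube} it gives (1).

For (3), write each $\chi_b$ as $\tau_b$. The set $N_A\cap\bigcap_{b\in B}N_{\{b\}}$ is the disjoint union of the tubes $N_{AB'}$, where $B'=(g_bb)_{b\in B}$ runs over representatives of the $G_A$-orbits of such tuples. By Proposition~\ref{prop:char}(2) there are $m(AB)/m(A)$ of them. Hence $\tau_A\chi_B=\sum_{B'}\tau_{AB'}$.

All summands are equal. Indeed, consider the covering $\widetilde N_A/G_{AB}$ of $N_A$ and the proper map
\[
(i_e)_{e\in AB}\colon\widetilde N_A/G_{AB}\longrightarrow(-\tfrac12,\tfrac12)^A\times\R^B.
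\]
The tubes $N_{AB'}$ lift to preimages of open unit cubes. So each $\tau_{AB'}$ lifts to the pullback of the positive generator of the compactly supported cohomology of the target. Pushing forward along the covering proves the claim.
\end{proof}

\subsection{Minimality}
Let $\VG(W)$ be the ring of integer functions on the topes of $\LL[W]$. Let $h_e$ be the indicator function of $T(e)=+$, and put $h_A:=\prod_{e\in A}h_e$. Every $f\in\VG(W)$ defines a locally constant function on $p^{-1}(N_W)$. Its value on an open simplex with largest cell $(X,T)$ is $f(T|_W)$.

For $u\in H^*_c(N_W)$, let $\langle f,u\rangle\in H^*(S)$ be the extension by zero of $f\cdot p^*u$. This class is linear in $f$, and it is $\bigwedge G^*$-linear in $u$. If $f$ comes from a subflat $W'$ of $W$, we get the same class by first extending $u$ to $N_{W'}$.

\begin{definition}
For an independent set $A$ put $\omega_A:=\langle h_A,\tau_A\rangle\in H^{|A|}(S)$.
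\end{definition}

Fix a total order on $E/G$. It induces a total order on every central set. So we have a $G$-invariant notion of \emph{nbc set}, that is, of an independent set that contains no broken circuit. Circuits are by definition central.

\begin{theorem}\label{thm:min}
Let $A$ run over representatives of the orbits of nbc sets. The maps $\xi\mapsto\omega_A\xi$ induce an isomorphism
\begin{equation}\label{eq:basis}
\bigoplus_A \textstyle\bigwedge G_A^*\;\xrightarrow{\ \cong\ }\; H^*(S).
\end{equation}
The space $S$ is minimal: it is homotopy equivalent to a CW-complex with $b_k(S)$ cells of dimension $k$, for every $k$. Its Poincar\'e polynomial is
\begin{equation}\label{eq:poin}
\sum_{\text{layers }GW}|\mu(W)|\,t^{\rk W}(1+t)^{d-\rk W}=t^d\,T_\alpha(2+1/t,0),
\end{equation}
where $T_\alpha$ is the Tutte polynomial of the action.
\end{theorem}
\begin{proof}
The map $p$ is proper with finite fibers, so $H^*(S)=H^*(K;p_*\Z)$. The stalk of $p_*\Z$ on the image of an open simplex $X_0<\dots<X_k$ is $\VG(\ze(X_0))$.

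Let $\Z_{N_A}$ be the constant sheaf on $N_A$, extended by zero. The functions $h_A$ define a morphism $\bigoplus_A\Z_{N_A}\to p_*\Z$. On the stalk above, the summands that occur correspond to the nbc sets contained in $\ze(X_0)$. By \S\ref{app:real} the morphism is an isomorphism on every stalk. Since $H^*(K;\Z_{N_A})=H^*_c(N_A)$, Lemma~\ref{lem:thom}(1) gives \eqref{eq:basis}.

A flat $W$ is the closure of $|\mu(W)|$ nbc sets. So the Poincar\'e polynomial is the left side of \eqref{eq:poin}. Give the tori in Theorem~\ref{thm:handles} their standard cell structures. We obtain a CW-complex whose cells are counted by the same polynomial, so $S$ is minimal. The equality in \eqref{eq:poin} is (F6) at $q=-(1+t)/t$.
\end{proof}

\subsection{The ring structure}
Let $C\sqcup F$ be a central set whose only circuit is $C$. The signs of the linear dependence among the characters of $C$ give a partition $C=C^+\sqcup C^-$. Fix an orientation of the span of the characters of $C\cup F$.

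For a nonempty $D\subseteq C$ put $A:=(C\setminus D)\cup F$, and let $B$ be $D$ with any one element removed. Order both sets arbitrarily. Let $\varepsilon=\pm1$ be the orientation of the basis $AB$, and define
\[
\theta_D:=\varepsilon\,\omega_A\,\psi,
\]
where $\psi\in\bigwedge G^*$ is any class whose restriction to $G_A$ is $\frac{m(A)}{m(AB)}\chi_B$. Such an integral class exists by Lemma~\ref{lem:thom}(1),(3), since $G_A$ is a direct summand of $G$.

\begin{theorem}\label{thm:ring}
As a graded-commutative algebra over $\bigwedge G^*$, the ring $H^*(S;\Z)$ is generated by the classes $\omega_A$, subject only to the following relations.
\begin{itemize}
\item[(R1)] The class $\omega_A$ is alternating in $A$ and depends only on the orbit of $A$. We have $\omega_\emptyset=1$, and $\omega_A\chi=0$ for every $\chi\in G^*$ that vanishes on $G_A$.
\item[(R2)] If $\chi_A\chi_{A'}=0$, then $\omega_A\omega_{A'}=0$. Otherwise
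\[
\omega_A\,\omega_{A'}=\sum_{g\in G/(G_A+G_{A'})}\omega_{A\,(gA')}.
\]
\item[(R3)] For every central set $C\sqcup F$ whose only circuit is $C$,
\[
\sum_{\emptyset\neq D\subseteq C^+}(-1)^{|D|}\theta_D=\sum_{\emptyset\neq D\subseteq C^-}(-1)^{|D|}\theta_D.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Relation (R1) follows from the definition and Lemma~\ref{lem:thom}.

For (R2), the set $N_A\cap N_{A'}$ is the disjoint union of the tubes $N_W$ with $W=\cl(A\cup gA')$. Here $g$ runs over those classes in $G/(G_A+G_{A'})$ for which $A\cup gA'$ is central. The tube $N_W$ contributes $\langle h_Ah_{gA'},\tau_A\tau_{gA'}\rangle$ to the product. If $\chi_A\chi_{A'}\ne0$, then every $g$ occurs, by Proposition~\ref{prop:char}(2), and it contributes $\omega_{A\,(gA')}$. Otherwise $\rk W<|A|+|A'|$. On $N_W$ the class $\tau_A\tau_{gA'}$ is pulled back from the interior of the ball $\|\LL[W]\|$, which has dimension $\rk W$. So it vanishes.

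For (R3), no tope of $\LL[C]$ is positive on $C^+$ and negative on $C^-$, or the reverse. Hence
\[
\prod_{e\in C^+}(h_e-1)\prod_{e\in C^-}h_e=0=\prod_{e\in C^+}h_e\prod_{e\in C^-}(h_e-1).
\]
Expand both products, cancel $h_C$, and multiply by $h_F$. This gives
\[
\sum_{\emptyset\neq D\subseteq C^+}(-1)^{|D|}h_{(C\setminus D)\cup F}=\sum_{\emptyset\neq D\subseteq C^-}(-1)^{|D|}h_{(C\setminus D)\cup F}.
\]
Let $\tau$ be the Thom class of $\cl(C\cup F)$ for the chosen orientation. By Lemma~\ref{lem:thom}(2),(3) we have $\langle h_{(C\setminus D)\cup F},\tau\rangle=\theta_D$. Applying $\langle\,\cdot\,,\tau\rangle$ gives (R3).

Let $R$ be the algebra defined by these generators and relations. By (R2), the $\omega_A$ span $R$ over $\bigwedge G^*$. Suppose that $A$ contains a broken circuit $C\setminus e$, where $e=\min C$. Apply (R3) to the set $A\cup e$. The term with $D=\{e\}$ is $\pm\omega_A$. Every other term involves either a smaller set than $A$, or the result of replacing an element of $A$ by the earlier element $e$. By induction the nbc sets suffice to span $R$.

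By (R1), the left side of \eqref{eq:basis} therefore maps onto $R$. Its composite with $R\to H^*(S)$ is the isomorphism \eqref{eq:basis}. So $R\to H^*(S)$ is an isomorphism.
\end{proof}

The presentation has the same form as the one given in \cite{CDDMP} for complex toric arrangements. It shows that the ring depends only on the characters and on the semimatroid with its $G$-action. The rational cohomology ring is obtained by tensoring with $\mathbb Q$.

\begin{example}
Take three curves through one point of the $2$-torus, where $\chi_1,\chi_2$ is a basis of $G^*$ and $\chi_3=\chi_1+\chi_2$. Then $C^+=\{1,2\}$ and $C^-=\{3\}$, and (R3) becomes
\[
\omega_1\omega_2-\omega_1\omega_3+\omega_2\omega_3+\omega_3\chi_2=0.
\]
This is the Orlik--Solomon relation with the correction term of De Concini and Procesi \cite{DCP}.
\end{example}

\section{Open questions}\label{sec:open}

\subsection{Formality}
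Theorem~\ref{thm:ring} concerns cohomology classes. Lemma~\ref{lem:thom}(3) identifies classes whose natural cocycles differ, so Massey products may carry further information.
\begin{enumerate}[label=(P\arabic*)]
\item Is $S$ formal over $\mathbb Q$ for every toric oriented matroid?
\end{enumerate}

\subsection{Axioms without characters}
Definition~\ref{def:tom} uses linear algebra in the first cohomology of the category. Theorem~\ref{thm:bieb} suggests that this linear structure is forced by weaker conditions.
\begin{enumerate}[resume,label=(P\arabic*)]
\item Can the classes $\chi_a$ be replaced by an arbitrary oriented matroid on the set of hypersurfaces, and (T3) by a condition on the two-dimensional layers?
\end{enumerate}

\appendix
\section{Appendix}

\subsection{Finitary affine oriented matroids}\label{app:faom}
Our notation for sign vectors is that of \cite{BLSWZ,DK}. In particular, $S(X,Y)$ is the separator and $\LL[A]$ is the restriction to $A$. The vector $X\oplus Y$ is zero on $S(X,Y)$ and equals $X\circ Y$ elsewhere. Let $I_e(X,Y)$ be the set of members of $\LL$ that vanish at $e$ and agree with $X\circ Y$ outside $S(X,Y)$. Let $I(X,Y)$ be the union of these sets over $e\in S(X,Y)$. A system $\LL\subseteq\{+,-,0\}^E$ is an \emph{affine oriented matroid} if the following hold for all $X,Y\in\LL$.
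\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\LL$.
\item[(SE)] $I_e(X,Y)\ne\emptyset$ for every $e\in S(X,Y)$.
\item[(P)] If $I(X,-Y)=I(-X,Y)=\emptyset$, then $(X\oplus(-Y))\circ\LL\subseteq\LL$.
\end{itemize}
For finite $E$ this is the usual notion \cite[\S2]{DK}. The system is an \emph{FAOM} if in addition all separators, all zero sets and all lower intervals of $\FF$ are finite. Subsets of zero sets are \emph{central}. Two distinct elements are \emph{parallel} if they do not form a central set. We use the following facts for simple FAOMs.

\begin{itemize}
\item[(F1)] The contraction by a flat $W$ is an FAOM of rank $d-\rk W$, with covector poset $\FF^W$ \cite[\S2.1, \S3.5]{DK}.
\item[(F2)] The zero sets are the flats of a semimatroid. In particular, an independent set can be extended to a basis by elements of any given basis. Every basis lies in the zero set of exactly one covector \cite[\S3.4]{DK}.
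\item[(F3)] Every covector $X$ lies above a vertex, and $\FF_{\ge X}$ is the covector poset of the oriented matroid $\LL[\ze(X)]$ \cite[\S3]{DK}.
\item[(F4)] The complex $\|\FF\|$ is a contractible manifold. If every edge has two endpoints, then it has no boundary and is homeomorphic to $\R^d$ \cite[\S3.3]{DK}.
\item[(F5)] Being equal or parallel is an equivalence relation. Each class is ordered like an interval of $\Z$, canonically up to reversal. After a reorientation, every covector reads $+\cdots+-\cdots-$ along each class, with at most one zero between the two blocks. On a class ordered like $\Z$ both blocks are nonempty \cite[\S2.2, \S3.6]{DK}.
\item[(F6)] For a toric action, $\sum_{GW}\mu(W)q^{d-\rk W}=(-1)^dT_\alpha(1-q,0)$, where the sum runs over the layers \cite[Theorem F]{DR}.
\end{itemize}

\subsection{Zonotopal tilings}\label{app:zono}
Let $(v_e)_{e\in A}$ be a finite spanning family of nonzero vectors in $\R^d$, with repetitions allowed. For a sign vector $X$ on $A$ put
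\[
Z_X:=\sum_{X(e)\neq0}X(e)v_e+\sum_{X(e)=0}[-v_e,v_e].
\]
The face of $Z_X$ on which a linear form $y$ is maximal has the sign vector $X\circ(\sgn y(v_e))_{e}$. The volume of $Z_X$ is $2^d\sum_B|\det(v_e)_{e\in B}|$, where $B$ runs over the bases contained in $\ze(X)$.

\begin{theorem}[Bohne--Dress \cite{Bohne,RZ}]\label{thm:BD}
Let $\OO$ be a set of sign vectors on $A$. Suppose that $X\mapsto Z_X$ is an order-reversing isomorphism from $\OO$ onto the poset of nonempty faces of a polyhedral subdivision of $\sum_e[-v_e,v_e]$. Then $\OO$ is a finite affine oriented matroid.
\end{theorem}

\subsection{Real linear arrangements}\label{app:real}
Consider a finite, totally ordered arrangement of cooriented linear hyperplanes. It has $\sum_W|\mu(W)|$ chambers, where $W$ runs over the flats \cite{Zas}. A \emph{broken circuit} is a circuit with its least element removed. A flat $W$ is the closure of exactly $|\mu(W)|$ sets that contain no broken circuit. For these sets $A$, taken over all flats, the products $h_A$ of Heaviside functions form a $\Z$-basis of the ring of integer functions on the chambers \cite{VG,GR}.

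\end{document}
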